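\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand\Oh{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\KK{\mathcal K}
\newcommand\RR{\mathcal R}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\dd{\mathfrak d}
\newcommand\om{\omega}
\newcommand\Db{\overline D}
\newcommand\Mb{\overline M}
\newcommand{\iso}{\cong}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\depth{\operatorname{depth}}
\newcommand\cone{\operatorname{cone}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
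\newtheorem{cor}[theorem]{Corollary}
{
\theorembodyfont{\rmfamily}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
}
\newenvironment{pf}{\paragraph{Proof}}{\par\medskip}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}

\numberwithin{equation}{section}

\title{A Criterion for Gorenstein Unprojection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, intrinsic to the divisor $D$, for the unprojection of $D$ in a Gorenstein scheme $X$ to be Gorenstein, when $X$ has high multiplicity along the non-Gorenstein locus of $D$. For large classes of divisors, including those of type II, the condition is equivalent to the Gorenstein property for all $X$. Examples show that in general a restriction on $X$ is unavoidable.
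\end{abstract}

\section{Introduction}

Unprojection, in the sense of M. Reid, starts from a divisor $D$ in a Gorenstein scheme $X$ and adjoins to $\Oh_X$ the rational functions with a simple pole along $D$. The basic question is whether the resulting ring $\Oh_Y$ is again Gorenstein.

The answer is yes if $D$ is Gorenstein, by A. Kustin and M. Miller \cite{KM} and by S. Papadakis and Reid \cite{PR}. Papadakis proved the same for the generic type II unprojection (\cite{P1} Theorem~2.15), where $D$ is a specific determinantal scheme and $X$ is graded and normal, and for the generic type III unprojection \cite{P3}. Examples of type IV are computed in \cite{R}. Reid asks for a general theorem in \cite{Ki} Section~9. Papadakis defines $\Oh_Y$ for arbitrary $D$ in \cite{P2}, and raises the question again at the end of Section~4 of that paper.

We determine the condition on $D$ that governs this question. Let $\Db\to D$ be the blowup of the dualising module $\om_D$. The condition (Definition~\ref{dfn!good}) is that $\Db$ is Gorenstein with dualising sheaf $\Oh(1)$, and that for $n\geq1$ the only cohomology of $\Oh(n)$ is the $n$th power of $\om_D$. We then call $D$ \emph{unprojectable}. Our main result, Theorem~\ref{thr!main}, applies to every $D$ of pure codimension in a regular ambient space, reduced or not. It says that, if the equations of $X$ vanish to high order along the non-Gorenstein locus of $D$, then
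\[
 \Oh_Y \text{ is Gorenstein}\quad\Longleftrightarrow\quad D\text{ is unprojectable}.
\]
If $D$ is a cone which is Gorenstein away from its vertex, the same equivalence holds for all graded $X$ of large $a$-invariant.

In Section~\ref{sec!all} we show that, for several classes of $D$, being unprojectable is equivalent to $\Oh_Y$ being Gorenstein for every $X$. These classes include all surfaces, and all $D$ for which the Rees algebra of $\om_D$ has only linear and quadratic relations. The theorem of \cite{P1} is a special case. Section~\ref{sec!appl} treats rational surface singularities and cones over varieties with $p_g=0$. It also shows that, without a restriction on $X$, both implications of the main theorem fail. Section~\ref{sec!final} records what remains open.

\section{The general unprojection}

\subsection{Definition of the unprojection ring}

Let $P$ be a regular domain of finite Krull dimension, let $c\geq1$, and let $I_D\subset P$ be an ideal whose associated primes all have codimension $c+1$. We set
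\[
 \Oh_D=P/I_D,\qquad D=\Spec\Oh_D,\qquad \om_D=\Ext^{c+1}_P(\Oh_D,P).
\]
Let $Z\subset D$ be the closed set where $D$ is not Gorenstein, and let $J\subset P$ be its radical ideal.

The letter $X$ always denotes a Gorenstein closed subscheme of $\Spec P$ of pure codimension $c$ which contains $D$. We write $\Oh_X=P/I_X$, $I=I_D/I_X$ and
\[
 M=\Hom_{\Oh_X}(I,\Oh_X)=I^{-1}\subset K(X),
\]
where $K(X)$ is the total ring of fractions. Let $\iota\in M$ be the inclusion of $I$.

\begin{defn}[\cite{P2} Definition 4.1]
Put $\Sigma=\Sym_{\Oh_X}(M)/(\iota-1)$. The unprojection ring $\Oh_Y$ is the quotient of $\Sigma$ by the ideal of elements killed by some element of $\Oh_X$ that is regular on both $\Oh_X$ and $\Oh_D$.
\end{defn}

\begin{rem}\label{rem!normal}
If $I$ is principal at the generic points of $D$, for instance if $X$ is normal, then $\Oh_Y$ is the subring $\Oh_X[I^{-1}]$ of $K(X)$ studied in \cite{P1}. Indeed, $\Oh_Y$ embeds in the product of the localisations of $\Sigma$ at the generic points of $X$ and of $D$, and these are then torsion free over $\Oh_X$.
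\end{rem}

Suppose that $D$ is generically Gorenstein. Let $C_n$ be $\Sym^n\om_D$ modulo its $\Oh_D$-torsion, and set
\[
 C=\bigoplus_{n\geq0}C_n,\qquad C_+=\bigoplus_{n\geq1}C_n,\qquad \pi\colon\Db=\Proj C\to D.
\]
Dualising sheaves are taken relative to $P$.

\begin{defn}\label{dfn!good}
The scheme $D$ is \emph{unprojectable} if it is generically Gorenstein and the following hold.

(U1) $\Db$ is Cohen--Macaulay and $\om_{\Db}\iso\Oh_{\Db}(1)$.

(U2) For all $n\geq1$, the map $C_n\to H^0(\Db,\Oh(n))$ is bijective and $H^i(\Db,\Oh(n))=0$ for $i>0$.
\end{defn}

This does not depend on the embedding of $D$, and every Gorenstein $D$ is unprojectable. For an integer $N$, we consider two hypotheses on $X$.

\medskip
(H1) $I_X\subset J^N$.

(H2) $P$ is a positively weighted polynomial ring over a field, $I_D$ and $I_X$ are homogeneous, $Z$ is contained in the vertex, and $\Ext^c_P(\Oh_X,P)\iso\Oh_X(\delta)$ with $\delta\geq N$.
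\medskip

The number $\delta$ is the $a$-invariant of $\Oh_X$ plus the sum of the weights. For a complete intersection it is the sum of the degrees of the equations.

\begin{rem}\label{rem!exist}
The ideal $J^NI_D$ has codimension $c+1$, so there are complete intersections satisfying (H1) for every $N$. If $D$ is a reduced subscheme of a complex affine space, they can be taken normal: by Bertini's theorem, a general one is smooth outside $D$ and at the generic points of $D$.
\end{rem}

\subsection{Duality}

Fix generators $e_0,\dots,e_k$ of $\om_D$, and put
\[
 Q=P[T_0,\dots,T_k],\qquad \deg T_j=1,\qquad g=c+k+1.
\]
We call a finitely generated $Q$-module $V$ \emph{perfect} if $\Ext^i_Q(V,Q)=0$ for $i\neq g$.

Assume that $D$ is generically Gorenstein. Let $\KK$ be the kernel of the map $Q_+\to C_+$ given by $T_j\mapsto e_j$, so that there is an exact sequence
\begin{equation}\label{eq!QK}
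 0\to C_+\to Q/\KK\to P\to0.
\end{equation}
Locally on $D\setminus Z$, the ring $C$ is a polynomial ring in one variable over $\Oh_D$. Since $C$ is torsion free, the associated primes of $C_+$ in $Q$ lie over generic points of $D$ and have codimension $g$. We set
\[
 W=\Ext^g_Q(C_+,Q(-k-1)),\qquad \DD=\RHom_P(-,P)[c+1].
\]

\begin{prop}\label{prop!duality}
a) $W$ is torsion free over $\Oh_D$, and $W_n=0$ for $n<0$.

b) If $C_+$ is perfect, then (U2) holds and $W_0\iso\om_D$.

c) $D$ is unprojectable if and only if $C_+$ is perfect and $W$ is generated by $W_0$. In particular, being unprojectable is a local property.

d) If $D$ is unprojectable, then $R\Gamma(\Db,\Oh)\iso\DD(\om_D)$.
\end{prop}

\begin{pf}
The associated primes of $W$ are those of $C_+$, and $W\iso C$ locally on $D\setminus Z$. This proves a).

For a bounded complex $V$ of finitely generated graded $Q$-modules, write $V^\dagger=\RHom_Q(V,Q(-k-1))[g]$. Serre duality on $\PP^k_P$, applied to a free resolution of $V$, gives the standard formula
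\begin{equation}\label{eq!duality}
 (V^\dagger)_{-n}\iso\DD\Big(\cone\big(V_n\to R\Gamma(\widetilde V(n))\big)\Big).
\end{equation}
Put $W^\bullet=C_+^\dagger$. Then $H^0(W^\bullet)=W$, and $W^\bullet$ sheafifies to the dualising complex $\om^\bullet_{\Db}$, with $\om_{\Db}$ placed in degree zero. Taking $V=C_+$, we see that (U2) holds if and only if $W^\bullet_n$ is acyclic for all $n<0$. Taking $V=W^\bullet$, for which $V^\dagger=C_+$, we see that the natural map
\begin{equation}\label{eq!sections}
 W^\bullet_n\to R\Gamma(\Db,\om^\bullet_{\Db}(n))
\end{equation}
is an isomorphism for $n\geq0$.

Suppose that $C_+$ is perfect. Then $W^\bullet=W$, so (U2) follows from a). By duality for $\pi$, the map $R\pi_*\Oh(1)=\om_D\to\om^\bullet_D$ factors through the trace $R\pi_*\om^\bullet_{\Db}\to\om^\bullet_D$. Hence the trace $W_0=H^0(\om_{\Db})\to\om_D$ is surjective. It is injective because it is so outside $Z$ and $W_0$ is torsion free. This proves b).

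If moreover $W_0$ generates $W$, we get a surjection $C\otimes\om_D\to W$ which is generically bijective. Its kernel is therefore the torsion submodule. So $W\iso C_+(1)$, and (U1) follows. Conversely, (U1), (U2) and (\ref{eq!sections}) give $W^\bullet\iso C_+(1)$. This proves c). Finally, d) is (\ref{eq!duality}) for $V=C_+$ and $n=0$.
\QED
\end{pf}

\subsection{Presentation of the unprojection ring}

Until Theorem~\ref{thr!main}, we assume that $P$ is local, or that we are in the graded situation of (H2) and all choices are homogeneous. The adjunction sequence of \cite{PR} then reads
\begin{equation}\label{eq!adjunction}
 0\to\Oh_X\to M\to\om_D\to0.
\end{equation}
Let $F_\bullet$ be the minimal free resolution of $\Oh_X$ over $P$. It has length $c$, and $F_c$ has rank one.

In an exponent $N-*$, the symbol $*$ stands for a constant which may change from one occurrence to the next. It depends only on $D\subset\Spec P$ and on choices attached to $D$, never on $X$ or $N$. Under (H1) these constants come from finitely many applications of the Artin--Rees lemma. So, when $P$ is a localisation of a given regular ring, they can be chosen before localising and serve for all primes.

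\begin{lemma}\label{lem!linear}
(Linear relations) Assume (H1) or (H2). There are lifts $s_j\in M$ of the $e_j$ such that $\ell(s)\in J^{N-*}\Oh_X$ for every $\ell\in Q_1$ with $\ell(e)=0$, under (H1). Under (H2), the same holds with an exponent that tends to infinity with $N$, uniformly in $X$.
\end{lemma}

\begin{pf}
Under (H2) we have $\deg s_j=\deg e_j+\delta$, so the claim is clear.

Assume (H1), and fix a free resolution $G_\bullet$ of $\Oh_D$ with $G_0=P$. As in \cite{KM}, we use a comparison map $\alpha\colon F_\bullet\to G_\bullet$ with $\alpha_0=1$. We can choose it so that $\alpha_i(F_i)\subset J^{N-*}G_i$ for $i\geq1$. Indeed, by (H1) when $i=1$, and by induction when $i>1$,
\[
 \alpha_{i-1}d(F_i)\subset d(G_i)\cap J^{N-*}G_{i-1}\subset d(J^{N-*}G_i).
\]

The cone of $\alpha$ computes $M=\Ext^c_P(I,P)$ and the sequence (\ref{eq!adjunction}). Explicitly, $M$ is the quotient of $F_c^*\oplus\ker(G_{c+1}^*\to G_{c+2}^*)$ by the elements
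\[
 (d^*x+\alpha_c^*y,\,-d^*y),\qquad x\in F_{c-1}^*,\ y\in G_c^*.
\]
Represent $e_j$ by a cocycle $\tilde e_j\in G_{c+1}^*$, and let $s_j$ be the class of $(0,\tilde e_j)$. If $\ell(e)=0$, then $\ell(\tilde e)=d^*y$ for some $y$, and $\ell(s)=\alpha_c^*y\in J^{N-*}\Oh_X$.
\QED
\end{pf}

From here until Theorem~\ref{thr!main}, $D$ is generically Gorenstein. We fix lifts $s_j$, using those of the lemma when it applies. Let $M_n\subset\Oh_Y$ be the image of $\Sym^nM$, so that $M_0=\Oh_X$ and $M_1=M$.

Locally on $D\setminus Z$, the module $M$ is generated by $\iota$ and one further element $s$, and
\[
 \Sigma=\Oh_X[T]\big/\{Tf-s(f):f\in I[T]\},
\]
where $s$ acts on coefficients (cf. \cite{PR}). Taking leading terms, the associated graded ring is $\Oh_X[T]/(IT)$. Thus $\Sigma=\Oh_Y$ outside $Z$. Since $J$ contains an element regular on $\Oh_X$ and on $\Oh_D$, it follows that $\Oh_Y$ is $\Sigma$ modulo its $J$-power torsion. In particular, its formation commutes with localisation.

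It also follows that, for $n\geq1$, the surjection $\Sym^n\om_D\to M_n/M_{n-1}$ is bijective outside $Z$. Put
\[
 \Mb_n=\{f\in\Oh_Y: J^mf\subset M_n\text{ for some }m\}.
\]
For $n\geq1$ we obtain a symbol map
\[
 \sigma_n\colon\Mb_n\to\Gamma(D\setminus Z,C_n),
\]
with kernel $\Mb_{n-1}$, such that $\sigma_n(h(s))=h(e)$ for $h\in Q_n$. Since $Z$ has codimension at least two in $X$, both $\Oh_X$ and the dual module $M$ have $J$-depth at least two. Hence
\begin{equation}\label{eq!saturated}
 \Mb_0=M_0,\qquad \Mb_1=M_1.
\end{equation}

For $\rho\in\KK_n$ we have $\rho(s)\in\Mb_{n-1}$. We say that \emph{the relations lift} if $\rho(s)\in M_{n-1}$ for all $n$ and all $\rho\in\KK_n$. It is enough to check this on generators of $\KK$. In that case
\begin{equation}\label{eq!gr}
 \operatorname{gr}\Oh_Y=Q/(\KK+I_XQ)=\Oh_X\oplus C_+,
\end{equation}
and $\Oh_Y$ is defined in $Q$ by $I_X$ together with one equation $\rho+\text{lower terms}$ for each generator $\rho$ of $\KK$.

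\begin{prop}\label{prop!presentation}
Suppose that $\KK$ is generated in degrees at most $r$. The relations lift in each of the following cases.

a) $\depth_JC_j\geq2$ for $2\leq j<r$.

b) (H2) holds with $N$ large.

c) (H1) holds with $N$ large. In this case $\rho(s)\in J^{N-*}M_{n-1}$ for $n\leq r$ and $\rho\in\KK_n$.
\end{prop}

\begin{pf}
In case a), $\Gamma(D\setminus Z,C_j)=C_j=\sigma_j(M_j)$ for $2\leq j<r$. Induction from (\ref{eq!saturated}) gives $\Mb_j=M_j$ for $j<r$.

In case b), let $\rho\in\KK_n$ be a generator, of weight $w$ when $T_j$ has weight $\deg e_j$. Then $\rho(s)$ has degree $w+n\delta$. For $1\leq j<n$, the symbol of an element of $\Mb_j$ of this degree has weight $w+(n-j)\delta$. The module $\Gamma(D\setminus Z,C_j)/C_j=H^1_J(C_j)$ vanishes in large weights, so this symbol lies in $C_j$. We can therefore subtract from $\rho(s)$ elements of $M_{n-1},\dots,M_1$ in turn, until we reach $\Mb_0=M_0$.

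For c) we need the following fact. If $V$ is a fixed finitely generated $P$-module without $J$-torsion, $b$ is fixed, and $\xi$ is a section of $V$ outside $Z$, then
\begin{equation}\label{eq!colon}
 J^b\xi\subset J^{N-*}V\quad\Longrightarrow\quad \xi\in J^{N-*}V.
\end{equation}
Indeed, $q$ generators of $J^b$ embed $V'=\{\xi:J^b\xi\subset V\}$ in $V^q$. By the Artin--Rees lemma, $V'\cap J^{N-*}V^q\subset J^{N-*}V'$, and $J^bV'\subset V$.

We use induction on $n$, the case $n=1$ being Lemma~\ref{lem!linear}. The inductive hypothesis gives
\begin{equation}\label{eq!descent}
 J^{N-*}M_j\cap\Mb_{j-1}\subset J^{N-*}M_{j-1}\qquad(1\leq j<n).
\end{equation}
To see this, write an element on the left, modulo $J^{N-*}M_{j-1}$, as $h(s)$ with $h\in Q_j$. Its symbol vanishes, so $h\in\KK_j$.

The module $\KK_n/Q_{n-1}\KK_1$ is the torsion of $\Sym^n\om_D$, so it is killed by some power $J^b$. By Lemma~\ref{lem!linear}, for $\rho\in\KK_n$ the element $f=\rho(s)$ satisfies
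\begin{equation}\label{eq!step}
 f\in\Mb_j,\qquad J^bf\subset J^{N-*}M_j
\end{equation}
with $j=n-1$. If (\ref{eq!step}) holds with $j\geq1$, then $\sigma_j(f)\in J^{N-*}C_j$ by (\ref{eq!colon}). After subtracting an element of $J^{N-*}M_j$ we have $f\in\Mb_{j-1}$, and (\ref{eq!descent}) gives (\ref{eq!step}) for $j-1$.

When $j=0$ we have $f\in\Oh_X$. Since $I_X\subset J^N$, a lift $\tilde f\in P$ satisfies $J^b\tilde f\subset J^{N-*}$. Now (\ref{eq!colon}) for $V=P$ finishes the proof.
\QED
\end{pf}

\subsection{The theorem}

Let $\RR=\bigoplus_{n\geq0}M_nu^n$, with $\deg u=1$. It is a graded quotient of $Q[u]$ under $T_j\mapsto s_ju$. The elements $u$ and $u-1$ are regular on it, and
\[
 \RR/(u)=\operatorname{gr}\Oh_Y,\qquad \RR/(u-1)=\Oh_Y.
\]

\begin{prop}\label{prop!sufficient}
If $D$ is unprojectable and the relations lift, then $\Oh_Y$ is a perfect $Q$-module and a Gorenstein ring.
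\end{prop}

\begin{pf}
By (\ref{eq!gr}), there is an exact sequence $0\to C_+\to\RR/(u)\to\Oh_X\to0$. Its outer terms are perfect, hence so is $\RR/(u)$. By the graded Nakayama lemma, $\Ext^i_{Q[u]}(\RR,Q[u])=0$ for $i\neq g$, and $u$ is regular on
\[
 \Omega=\Ext^g_{Q[u]}(\RR,Q[u](-k-1)).
\]
So $\Oh_Y$ is perfect, with canonical module $\Omega/(u-1)\Omega$. Dualising the sequence above gives
\[
 0\to\Oh_X\eta\to\Omega/u\Omega\to W\to0,
\]
where $\eta$ has degree zero and is killed by the $T_j$. Hence $\Omega$ vanishes in negative degrees, and $\Omega_0$ is an extension of $W_0$ by the free module $\Oh_X\eta$. By Proposition~\ref{prop!duality}, $\Omega_0$ generates $\Omega$.

For $m\in M$, the element $mu\in\RR_1$ kills $\eta$ modulo $u\Omega$. So $(mu)\eta=u\theta(m)$ for an $\Oh_X$-linear map $\theta\colon M\to\Omega_0$ with $\theta(1)=\eta$. Since $IW_0=0$, we can also define $\psi\colon\Omega_0\to M$ by
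\[
 xw=\psi(w)(x)\,\eta\qquad(x\in I,\ w\in\Omega_0).
\]
Then $\psi\theta$ is the identity, so $W_0\iso\om_D\oplus\ker\psi$. As $W_0\iso\om_D$ is Noetherian, $\ker\psi=0$ and $\theta$ is bijective. Modulo $u-1$ we have $\theta(m)=m\eta$. Therefore $\eta$ generates the canonical module of $\Oh_Y$.
\QED
\end{pf}

\begin{rem}\label{rem!pure}
The proposition applies outside $Z$, for any $X$. Since $\Oh_Y$ has no $J$-torsion, all its associated primes in $Q$ have codimension $g$. So if $\Oh_Y$ is Cohen--Macaulay, it is perfect.
\end{rem}

For the converse we must control the cancellation in a resolution of $\Oh_Y$. Let $\m$ be the maximal, or maximal homogeneous, ideal of $P$, and assume $J\subset\m$. Let $(A_\bullet,d_A)$ be the minimal graded free resolution of $Q/\KK$. It is finite and does not involve $X$. Let $\Lambda_\bullet$ be the Koszul complex of $T_0,\dots,T_k$ over $Q$, and set
\[
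 E_i=\bigoplus_{p\geq1}F_p\otimes_P\Lambda_{i-p}.
\]
Up to a shift, $(E_\bullet,d_E)$ resolves $I_X$, viewed as a $Q$-module killed by the $T_j$. If the relations lift, then $0\to I_X\to Q/\KK\to\RR/(u)\to0$ is exact. So $\RR/(u)$ is resolved by a mapping cone with terms $A_i\oplus E_i$ and differential
\begin{equation}\label{eq!blocks}
 \begin{pmatrix}d_A&\gamma\\0&d_E\end{pmatrix}.
\end{equation}
The use of the Artin--Rees lemma to compare nearby complexes, as in the next proof, goes back to D. Eisenbud \cite{Ei}.

\begin{lemma}\label{lem!resolution}
Fix $t\geq1$, and assume (H1) or (H2) with $N$ large. Then $\RR$ has a graded free resolution $(L_\bullet,\partial)$ over $Q[u]$, with $L_i=(A_i\oplus E_i)[u]$, such that:

a) modulo $u$, the differential has the form (\ref{eq!blocks}) for some $\gamma$;

b) each block $A_i\to A_{i-1}$ of $\partial$ is congruent to $d_A$ modulo $\m^t$;

c) the block $E_g\to A_{g-1}$ vanishes modulo $\m$.
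\end{lemma}

\begin{pf}
The relations lift by Proposition~\ref{prop!presentation}. Since $u$ is regular on $\RR$, we can lift the generators of the successive syzygies of $\RR/(u)$. This gives a resolution satisfying a).

Under (H2), take it homogeneous for the weights in which $T_j$ has weight $\deg e_j$ and $u$ has weight $-\delta$. The degrees and weights of the generators of $A_\bullet$ are fixed. The generator of $E_g$ has degree $k+1$ and weight $\delta$ plus a constant. So the coefficient of $u^q$ in an entry has bounded degree in the $T_j$. Up to a bounded amount, it has weight $q\delta$ in the blocks of b), and weight $(q+1)\delta$ in the block of c). Both claims follow for $\delta$ large.

Under (H1), let $p\colon L_i\to A_i[u]$ be the projection. We arrange by induction on $i$ that
\begin{equation}\label{eq!approx}
 p\,\partial_i\equiv d_A\,p \pmod{\m^{N-*}},
\end{equation}
which implies b) and c). For $i=1$, let $\partial_1$ consist of the generators of $I_X$ and the homogenised equations of Proposition~\ref{prop!presentation}~c).

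Suppose that (\ref{eq!approx}) holds for $i$. Let $x$ be a basis element of $L_{i+1}$, and put $y=p\,\partial x$. Then $d_Ay\equiv0$ modulo $\m^{N-*}$. The Artin--Rees lemma and the exactness of $A_\bullet$, applied to each coefficient of a power of $u$, give a homogeneous $\tau(x)\in A_{i+1}[u]$ with
\[
 y\equiv d_A\tau(x)\pmod{\m^{N-*}}.
\]
If $x\in A_{i+1}$, the constant coefficient of $y$ is $d_Ax$, and we take that of $\tau(x)$ to be $x$. The endomorphism of $L_{i+1}$ whose components are $\tau$ and the projection to $E_{i+1}[u]$ is unipotent modulo $u$, hence invertible. This change of basis preserves a) and gives (\ref{eq!approx}) for $i+1$.
\QED
\end{pf}

We return to an arbitrary $P$ and an arbitrary $D$.

\begin{theorem}\label{thr!main}
For every $D\subset\Spec P$ there is an integer $N$ with the following property. If $X$ satisfies (H1) or (H2), then $\Oh_Y$ is Gorenstein if and only if $D$ is unprojectable.
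\end{theorem}

\begin{pf}
If $D$ is unprojectable, apply Propositions~\ref{prop!presentation} and~\ref{prop!sufficient}. Under (H1) we do so at each prime of $P$, with the same $N$.

For the converse, suppose that $D$ is not unprojectable at a prime $\m$, necessarily in $Z$. If $D$ is not generically Gorenstein, take $\m$ to be a generic point of $D$. Under (H1) we replace $P$ by $P_\m$, and under (H2) $\m$ is the vertex. Choose the generators $e_0,\dots,e_k$ minimally. We assume that $N$ is large and $\Oh_Y$ is Gorenstein, and derive a contradiction.

\paragraph{Step 1} \emph{$D$ is generically Gorenstein.}

Otherwise $\Oh_D$ is Artinian and $k\geq1$. Localised at $\m$, the ring $\Oh_X$ has dimension one and
\[
 \Oh_Y=\Sigma=\Oh_X[T_0,\dots,T_k]/(\ell-\ell(s):\ell\in Q_1,\ \ell(e)=0).
\]
By Lemma~\ref{lem!linear}, all the $\ell(s)$ lie in $I$. So the closed fibre of $Y=\Spec\Oh_Y$ is an affine space of dimension $k+1\geq2$. Taking $\ell=xT_j$ with $x\in I_D$, we also get $IM\subset I$, so $\Oh_X[I^{-1}]$ is finite over $\Oh_X$. Its spectrum is the closure in $Y$ of the complement of the closed fibre. Hence a one-dimensional component of $Y$ meets the closed fibre, and $Y$ is not Cohen--Macaulay.

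\paragraph{Step 2} \emph{The end of the resolution.}

Let $\dd\subset Q$ be the ideal of entries of $d_A\colon A_{g+1}\to A_g$. Choose $t\geq1$ with $\m^tQ\cap\dd\subset\m\dd$; this depends only on $D$. Take $L_\bullet$ as in Lemma~\ref{lem!resolution}.

We have $E_i=0$ for $i>g$, $E_g=Q(-k-1)$, and $E_{g-1}=E'\oplus E''$, where
\[
 E'=F_c\otimes\Lambda_k=Q(-k)^{k+1},\qquad E''=F_{c-1}\otimes\Lambda_{k+1}.
\]
(If $c=1$, then $E''=0$.) The block $E_g\to E''$ has degree zero, so it does not involve $u$. Up to sign, its entries are those of $F_c\to F_{c-1}$. They lie in $I_X$, because $\Oh_X$ is Gorenstein.

Set $u=1$, and localise $Q$ at $\n=(\m,T_0,\dots,T_k)$, with residue field $\kappa$. The homology $H_i$ of $L_\bullet\otimes\kappa$ is $\Tor_i^Q(\Oh_Y,\kappa)$. By Remark~\ref{rem!pure} and the Gorenstein property,
\begin{equation}\label{eq!tor}
 H_i=0\ \text{ for } i>g,\qquad \dim H_g\leq1.
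\end{equation}
All the blocks $A_i\to A_{i-1}$ vanish over $\kappa$. Hence $A_i=0$ for $i\geq g+2$, and $A_{g+1}\otimes\kappa\to E_g\otimes\kappa=\kappa$ is injective. Also, since $g>k+1$, the sequence (\ref{eq!QK}) gives
\begin{equation}\label{eq!ext}
 \Ext^i_Q(C_+,Q)=\Ext^i_Q(Q/\KK,Q)\qquad(i\geq g).
\end{equation}

\paragraph{Step 3} \emph{$A_{g+1}=0$.}

Otherwise $A_{g+1}$ has rank one, and $Q/\dd\iso\Ext^{g+1}_Q(C_+,Q)$. In particular $I_X\subset\dd\subset\n$. Since $C_+$ has no associated prime of codimension $g+1$, the ideal $\dd$ has codimension at least $g+2$.

Write the image of the generator of $A_{g+1}$ as $v_0$ under $d_A$, and as $(v,\beta)\in A_g\oplus E_g$ under $\partial$. Then $v\equiv v_0$ modulo $\m^t$, and $\beta$ is a unit of $Q_\n$. So $H_g$ is the kernel of $A_g\otimes\kappa\to E_{g-1}\otimes\kappa$. By (\ref{eq!tor}), the rows of the block $A_g\to E_{g-1}$, together with one more linear form, generate the dual of $(A_g)_\n$. Their values on $v_0$ generate $\dd_\n$.

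Let $\varphi$ be a row belonging to $E''$. Since $\partial^2=0$ and the block $E_g\to E''$ has entries in $I_X$, we have $\varphi(v)\in I_XQ_\n$. Therefore
\[
 \varphi(v_0)\in I_XQ_\n+(\m^tQ_\n\cap\dd_\n)\subset I_XQ_\n+\m\dd_\n.
\]
There are only $k+1$ rows belonging to $E'$. By Nakayama's lemma, $\dd_\n/I_XQ_\n$ is generated by $k+2$ elements. So $\dd$ has codimension at most $c+k+2=g+1$, a contradiction.

\paragraph{Step 4} \emph{Conclusion.}

By Step 3 and (\ref{eq!ext}), $C_+$ is perfect, and $A_g^*(-k-1)\to W$ is a minimal free cover. Since $W$ vanishes in negative degrees, $A_g$ is generated in degrees at most $k+1$. The entries of the block $A_g\to E''$ thus have degree at most zero. They are divisible by $u$, so they vanish.

Over $\kappa$, the blocks $E_g\to E''$, $E_g\to A_{g-1}$ and $A_g\to A_{g-1}$ vanish as well. Hence $\partial_g\otimes\kappa$ maps into $E'\otimes\kappa$, and has rank at most $k+1$. Let $\mu$ denote the minimal number of generators. As $L_{g+1}=0$, we get
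\[
 1\geq\dim H_g\geq\mu(W)+1-(k+1).
\]
By Proposition~\ref{prop!duality}~b), the module $W$ already needs $\mu(\om_D)=k+1$ generators in degree zero. So $W_0$ generates $W$, and $D$ is unprojectable at $\m$ by Proposition~\ref{prop!duality}~c). This is the required contradiction.
\QED
\end{pf}

\section{Unprojection in an arbitrary Gorenstein scheme}\label{sec!all}

\subsection{Three classes of divisors}

\begin{theorem}\label{thr!all}
Assume one of the following.

a) $D$ is generically Gorenstein, $\KK$ is generated in degrees at most $r$, and $\depth_JC_j\geq2$ for $2\leq j<r$. (The last condition is empty if $r\leq2$.)

b) $\dim D\leq2$.

c) $D$ is Cohen--Macaulay of codimension two in $\Spec P$.

\noindent Then the following are equivalent.

(1) $D$ is unprojectable.

(2) $\Oh_Y$ is Gorenstein for every $X$.

(3) $\Oh_Y$ is Gorenstein for every complete intersection $X$.

\noindent In case c), they hold if and only if $\mu(\om_{D,\p})\leq\dim\Oh_{D,\p}$ for all $\p\in Z$.
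\end{theorem}

\begin{pf}
Clearly (2) implies (3). For any $D$, (3) implies (1) by Theorem~\ref{thr!main} and Remark~\ref{rem!exist}. For the rest we may assume that $P$ is local. In case a), (1) implies (2) by Propositions~\ref{prop!presentation} and~\ref{prop!sufficient}. We show that in the other two cases (1) implies a).

In case b), $\om_D$ satisfies Serre's condition $S_2$, so it is Cohen--Macaulay. Proposition~\ref{prop!duality}~d) gives $H^1(\Db,\Oh)=0$. The fibres of $\pi$ have dimension at most one. Together with (U2), this shows that
\[
 H^i_{Q_+}(Q/\KK)_n=0\qquad\text{for } n+i\geq2.
\]
So $\KK$ has Castelnuovo--Mumford regularity at most two, and is therefore generated in degrees at most two (\cite{BS} Theorem~15.3.1).

In case c), choose the $e_j$ minimally. We may assume $k\geq1$. By the Hilbert--Burch theorem, $V=\Proj\Sym\om_D\subset\PP^k_P$ is defined by $k+2=g$ linear forms. Its fibre over $\p$ has codimension
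\[
 g+1+\dim\Oh_{D,\p}-\mu(\om_{D,\p})
\]
in $\PP^k_P$. If the stated inequalities hold, $V$ is thus a complete intersection with no component over $Z$, and so $V=\Db$. The Koszul complex then gives $\om_V=\Oh(1)$ and $R\Gamma(V,\Oh(n))=\Sym^n\om_D$ for $n\geq1$. This proves (1), and a) with $r=1$.

It remains to show that (1) implies $V=\Db$, since this forces the inequalities. By Proposition~\ref{prop!duality}~d), $H^0(\Db,\Oh)=\Oh_D$. Over points of codimension at most one, $\pi$ is finite, hence an isomorphism. So $Z$ has codimension at least two in $D$.

The map from the Koszul complex of the $g$ forms to $\Oh_{\Db}$ dualises to a map $\om_{\Db}\to\Oh_V(1)$, which is bijective outside $Z$. The composite
\[
 \Oh_{\Db}(1)\iso\om_{\Db}\to\Oh_V(1)\to\Oh_{\Db}(1)
\]
is an element of $\Oh_D$ that is invertible outside $Z$, hence invertible. Thus $\Oh_V\to\Oh_{\Db}$ splits, and $\Db$ is an open and closed subscheme of $V$. As $V$ is connected, $V=\Db$.
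\QED
\end{pf}

\subsection{Divisors of type II and type IV}

Let $B=\End(\om_D)$ be the $S_2$-ification of $\Oh_D$. For the divisors of \cite{P1} Section~2 and of \cite{R}, the ring $B$ is a polynomial ring and $\om_D\iso B$. In this situation the criterion is exact for each individual $X$.

\begin{cor}\label{cor!typeII}
Assume that $\om_D$ is an invertible $B$-module, and let $X$ be arbitrary. Then $\Oh_Y$ is Gorenstein if and only if $B$ is Gorenstein.
\end{cor}

\begin{pf}
We may assume that $P$ is local and $\om_D=Be_0$. Since $B=\Oh_D$ in codimension one, $Z$ has codimension at least two in $D$. Also $C_n\iso B$ for $n\geq1$, so the relations lift by Proposition~\ref{prop!presentation}~a). We have $\Db=\Spec B$. Hence $D$ is unprojectable if $B$ is Gorenstein, and Proposition~\ref{prop!sufficient} applies.

For the converse we divide by $s_0$, as in \cite{P1} Proposition~2.10. Adding a high power of a regular element of $I$, we may assume that $s_0$ is invertible in $K(X)$. By (\ref{eq!gr}), multiplication by $s_0$ is a bijection $\Oh_Y/M_0\to\Oh_Y/M_1$. So $s_0$ is regular on $\Oh_Y$, and
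\[
 \Oh_Y/(s_0)\iso M/\Oh_Xs_0.
\]
If $\Oh_Y$ is Gorenstein, this quotient is zero or Cohen--Macaulay of pure codimension $g+1$ over $Q$. It is finite over $P$, so its projective dimension over $P$ is at most $c+1$. The same bound follows for $M$, and by (\ref{eq!adjunction}) for $\om_D$. Hence $B\iso\om_D$ is Cohen--Macaulay, and therefore Gorenstein.
\QED
\end{pf}

\section{Calculations and Applications}\label{sec!appl}

In this section we work over $\CC$.

\subsection{Applications}

\begin{cor}
If $D$ is a surface with rational singularities, then $\Oh_Y$ is Gorenstein for every $X$.
\end{cor}

\begin{pf}
Let $K$ be the canonical divisor of the minimal resolution of $D$. It is relatively nef, and $H^0(K)=\om_D$. By J. Lipman's results (\cite{L} Sections~7 and~12), $H^1(nK)=0$ and $\Sym^nH^0(K)\to H^0(nK)$ is surjective for $n\geq1$. So $\Db$ is the relative canonical model, which has only Du Val singularities, and (U1) and (U2) hold. Apply Theorem~\ref{thr!all}~b).
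\QED
\end{pf}

Now let $\Delta$ be a smooth connected projective variety of positive dimension with $H^0(K_\Delta)=0$. Let $L$ be very ample, and put
\[
 H=K_\Delta+L,\qquad \Oh_D=\bigoplus_{j\geq0}H^0(jL),\qquad S=\bigoplus_{n,j\geq0}H^0(nH+jL).
\]

\begin{lemma}\label{lem!cone}
Suppose that $H$ is ample, that $H^0(H)$ and $H^0(L)$ generate $S$, and that $nH+jL$ has no higher cohomology for $n\geq1$, $j\geq0$. Then $C=S$, graded by $n$, and $D$ is unprojectable.
\end{lemma}

\begin{pf}
Since $H^0(K_\Delta)=0$, we have
\[
 \om_D\iso\bigoplus_{j\in\mathbb Z}H^0(K_\Delta+jL)=\bigoplus_{j\geq0}H^0(H+jL).
\]
So $C=S$, and $\Db$ is the total space of $L^{-1}$. Both $\Oh(1)$ and $\om_{\Db}$ are the pullback of $H$. Finally, $H^i(\Db,\Oh(n))=\bigoplus_{j\geq0}H^i(nH+jL)$.
\QED
\end{pf}

\begin{cor}
If $L$ is a sufficiently high multiple of a given ample divisor, then $\Oh_Y$ is Gorenstein for every $X$.
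\end{cor}

\begin{pf}
We use the diagonal method of \cite{IM}. Fujita's theorem \cite{F} says that a coherent sheaf has no higher cohomology after twisting by a high power of an ample line bundle and by any nef line bundle. Let $N_1,N_2,N_3$ be nonzero combinations of $H$ and $L$ with nonnegative integer coefficients, and let $\mathcal I_{ij}$ denote the ideals of the diagonals. For $L$ large, uniformly in the $N_i$, the sheaves
\[
 N_1,\qquad \mathcal I_{12}\otimes(N_1\boxtimes N_2),\qquad(\mathcal I_{12}\cap\mathcal I_{23})\otimes(N_1\boxtimes N_2\boxtimes N_3)
\]
on $\Delta$, $\Delta^2$ and $\Delta^3$ have no higher cohomology.

The first two vanishings give the hypotheses of Lemma~\ref{lem!cone}. By the third, the kernel of multiplication on $H^0(N_1)\otimes H^0(N_2)\otimes H^0(N_3)$ is the sum of the kernels of multiplication of the first two and of the last two factors. Induction on the total degree shows that $S$ is defined by quadrics. Apply Theorem~\ref{thr!all}~a).
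\QED
\end{pf}

This covers cones over irregular ruled surfaces, which are normal but not Cohen--Macaulay, and cones over Enriques and Godeaux surfaces.

\subsection{Two counterexamples}

Neither implication of Theorem~\ref{thr!main} holds for all $X$. In both examples below $X$ is normal, so $\Oh_Y=\Oh_X[I^{-1}]$ by Remark~\ref{rem!normal}.

\begin{exa}\label{exa!veronese}
Let $\Oh_X$ be the ring of even polynomials in $x_0,\dots,x_3$, which is Gorenstein, and let $I=(x_0x_i:0\leq i\leq3)$. Then $I^{-1}$ is generated by the $x_i/x_0$, and
\[
 \Oh_Y=\CC[x_0^2,\,x_1/x_0,\,x_2/x_0,\,x_3/x_0]
\]
is regular. However, $D$ is the cone over the Veronese surface, and $\Db$ is the blowup of its vertex. On the exceptional $\PP^2$, the sheaf $\Oh(1)$ has degree $1$ and $\om_{\Db}$ has degree $-1$. So $D$ is not unprojectable.
\end{exa}

\begin{exa}\label{exa!segre}
Let $\Delta\subset\PP^1\times\PP^3$ be a smooth divisor of bidegree $(2,3)$, with equation $h(x,y)$, and let $L=\Oh(1,2)$. Then $K_\Delta=\Oh(0,-1)$ and $H=\Oh(1,1)$. For $n,j\geq0$, the sheaves $\Oh(n+j,n+2j)$ and $\Oh(n+j-2,n+2j-3)$ on $\PP^1\times\PP^3$ have no higher cohomology. So Lemma~\ref{lem!cone} applies to the cone over $(\Delta,L)$. The product $D$ of this cone with an affine line is therefore unprojectable.

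Grade $U=\CC[x_0,x_1,y_0,\dots,y_3,v,\lambda]$ by giving $x_i,y_j,v,\lambda$ the weights $2,-1,1,0$. Then $f=h-\lambda v$ has weight one. Put
\[
 \Oh_X=(U/(f))_0=U_0/fU_{-1},\qquad \Oh_D=(U/(f,v))_0.
\]
The second ring is the coordinate ring of the scheme $D$ above. The first is normal, because $U/(f)$ is.

The semigroup ring $U_0$ is Cohen--Macaulay, and its canonical module is spanned by the monomials divisible by all the variables (\cite{BH} Theorem~6.3.5). The product of the variables has weight one, so this module is isomorphic to $U_{-1}$. Thus $\Oh_X$ is the quotient of $U_0$ by a canonical ideal, and is Gorenstein (\cite{BH} Proposition~3.3.18).

The ideal $I$ contains the $vy_j$, and the $y_j$ have no common zero in codimension one on $\Spec U/(f)$. Hence $I^{-1}=v^{-1}(U/(f))_1$. Setting $v=1$ and $\lambda=h$, we identify $\Oh_Y$ with the subring of $\CC[x,y]$ generated by $h$ and the monomials $x^ay^b$ with $2|a|-|b|\leq1$. Therefore
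\[
 \Oh_Y=\CC[y_j,\,x_0y_j,\,x_1y_j: 0\leq j\leq3].
\]
This is the Segre ring of $\PP^2\times\PP^3$, which is not Gorenstein.
\end{exa}

\section{Final remarks and questions}\label{sec!final}

\begin{rem}
By Theorem~\ref{thr!main} and Remark~\ref{rem!exist}, the divisor of each example above has both Gorenstein and non-Gorenstein unprojections in normal schemes $X$. So no condition on $D$ alone decides the question for every pair $D\subset X$.
\end{rem}

\begin{rem}
Any hypothesis on $D$ which guarantees that $\Oh_Y$ is Gorenstein for every $X$ must imply that $D$ is unprojectable. Outside the classes of Theorem~\ref{thr!all}, we have not determined which unprojectable $D$ admit an exceptional $X$ as in Example~\ref{exa!segre}. Such a $D$ has dimension at least three, and $\KK$ needs a generator of degree at least three.
\end{rem}

\begin{rem}
Our $N$ comes from Artin--Rees numbers under (H1), and from the weights in $A_\bullet$ and in the modules $H^1_J(C_j)$ under (H2). What is its least possible value for the cone over a smooth projective variety?
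\end{rem}

\end{document}
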